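\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
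\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Wilde's conjecture for modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
We prove an analogue of Wilde's conjecture on zeros of characters for every modular category: if the entry $S_{XY}$ of the $S$-matrix is non-zero, then the order of the twist of $Y$ divides $4n_X$, where $n_X$ is the least positive integer divisible by $\dim(\cC)/\dim(X)^2$. This is best possible. We also show that the zeros in the row of $X$, together with the twists, determine the prime divisors of $n_X$, and that $X$ generates a representation of $\SL_2(\ZZ)$ of level dividing $48n_X$.
\end{abstract}

\section{Introduction}

The degree of an irreducible character $\chi$ of a finite group $G$ carries information on the zeros of $\chi$. By Burnside, zeros exist as soon as $\chi(1)>1$. By Brauer and Nesbitt, a prime $p$ does not divide $|G|/\chi(1)$ if and only if $\chi$ vanishes on the elements of order divisible by $p$. In 2006, Wilde~\cite{Wilde} conjectured a quantitative version:
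\begin{equation}\label{wilde}
\chi(g)\ne0\quad\Longrightarrow\quad o(g)\ \text{ divides }\ |G|/\chi(1).
\end{equation}
He proved this for solvable groups, and he showed that $o(g)$ always divides $(|G|/\chi(1))^2$. The conjecture has just been proved by Lee~\cite{Lee}.

We ask what remains of \eqref{wilde} when there is no group. Let $\cC$ be a modular category over $\CC$. For a simple object $X$ we denote its dimension by $d_X$ and its twist by $\theta_X$. The character table is replaced by the matrix $S=(S_{XY})$, and the order of an element is replaced by the order of the root of unity $\theta_Y$. The role of $|G|/\chi(1)$ is played by the \emph{formal codegree}
\[f_X:=\dim(\cC)/d_X^2,\]
which is an algebraic integer. Let $n_X$ be the least positive integer such that $n_X/f_X$ is an algebraic integer. If $\cC$ is weakly integral, then simply $n_X=f_X$. Finally, let
\[N_X:=\operatorname{lcm}\bigl\{o(\theta_Y):S_{XY}\ne0\bigr\}.\]

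Burnside's theorem has been extended to certain fusion categories (see \cite{BurciuPalcoux}), but it does not locate the zeros. As far as I know, the number $N_X$ has only been studied for the unit object $X=\one$. This row has no zeros, so $N_\one$ is the order of the $T$-matrix. Etingof~\cite{Etingof} proved that $N_\one$ divides $\dim(\cC)^3$. When $N_\one$ is a prime power, Czenky--Plavnik--Schopieray~\cite{CPS} bounded it by four times the norm of $\dim(\cC)$. Our main theorem applies to all rows and needs no hypothesis on $\cC$.

\begin{ThmA}
Let $X$ and $Y$ be simple objects of a modular category such that $S_{XY}\ne0$. Then the order of $\theta_Y$ divides $4n_X$. In other words, $N_X$ divides $4n_X$.
\end{ThmA}

Neither the factor $4$ nor any odd prime factor can be removed in general (see Example~\ref{sharp}). For the modules of a semisimple factorizable Hopf algebra $H$, Theorem~A says that the order of the Drinfeld element on $Y$ divides $4\dim(H)/\dim(X)^2$ whenever $S_{XY}\ne0$. We also derive a divisibility theorem for the Verlinde numbers and a periodicity of generalized Frobenius--Schur indicators.

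Our second result is the analogue of the Brauer--Nesbitt theorem. The case $X=\one$ is the Cauchy theorem of Bruillard--Ng--Rowell--Wang~\cite[Theorem~3.9]{BNRW}.

\begin{ThmB}
For every simple object $X$ of a modular category, the integers $N_X$ and $n_X$ have the same prime divisors.
\end{ThmB}

The $S$-matrix is only one of the matrices of a representation $\rho$ of $\SL_2(\ZZ)$, which we recall in the next section. At the cost of a larger constant, Theorem~A extends to all of them.

\begin{ThmC}
Let $X$ be a simple object of a modular category. Then the principal congruence subgroup of level $48n_X$ acts trivially on the subrepresentation of $\rho$ generated by $X$. In particular, if $\rho(\gamma)_{YX}\ne0$ for some $\gamma\in\SL_2(\ZZ)$, then the order of $\theta_Y$ divides $48n_X$.
\end{ThmC}

The strategy goes back to Wilde and is also the starting point in \cite{Lee}: one shows that a part of the sum $\frac{1}{|G|}\sum_g|\chi(g)|^2=1$ is integral at every prime. At the prime under consideration this is done by field traces, and we imitate that step. At the other primes Wilde uses Brauer's theory of $p$-sections. Our substitute is Proposition~\ref{local}. It rests on a congruence for the trace of a cyclic rotation, of the kind used by Kashina--Sommerh\"auser--Zhu~\cite{KSZ} and in \cite{BNRW} to prove Cauchy's theorem.

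I stress that we fall short of the sharper bounds expected for Drinfeld doubles. For the double of a group, Theorem~A recovers Wilde's bound $(|G|/\chi(1))^2$ up to the factor $4$, but not \eqref{wilde}. Likewise, it does not prove Kashina's conjecture that the exponent of a semisimple Hopf algebra divides its dimension. We return to this at the end of the paper.

\section{Local integrality}

For the basic theory we refer to \cite{BK,EGNO}. The set of simple objects of $\cC$ is denoted by $\Irr(\cC)$. Let $K$ be the Grothendieck ring of $\cC$ with complex coefficients. It is commutative and has the basis $\Irr(\cC)$. The matrix $s:=S/\sqrt{\dim(\cC)}$ is symmetric and unitary, and the irreducible characters of $K$ are given by
\[\phi_Y(X)=s_{XY}/s_{\one Y}\qquad(X,Y\in\Irr(\cC)).\]
These values are algebraic integers. Since $f_X=s_{\one X}^{-2}$ and $s_{\one X}$ is real, we have
\begin{equation}\label{den}
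f_X|s_{XY}|^2=|\phi_X(Y)|^2.
\end{equation}
Let $L_x$ be the matrix of the multiplication by $x\in K$. The Verlinde formula reads
\begin{equation}\label{verlinde}
L_x=s^{-1}\diag\bigl(\phi_Y(x):Y\in\Irr(\cC)\bigr)s.
\end{equation}
We put
\[\fs:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\ft:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\fu:=\fs^{-1}\ft\fs=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.\]
Recall that $\ft$ and $\fu$ generate $\SL_2(\ZZ)$. We write $\zeta_n:=e^{2\pi i/n}$.

\begin{Thm}[Ng--Schauenburg, Dong--Lin--Ng]\label{galois}
There exists a representation $\rho$ of $\SL_2(\ZZ)$ on $K$ such that $\rho(\fs)=s$ and $\rho(\ft)=t:=\diag(t_Y)$, where $t_Y=t_\one\theta_Y$ and $t_\one$ is a root of unity. If $\ell$ is the order of $t$, then the following holds:
\begin{enumerate}[(i)]
\item $\rho$ factors through $\SL_2(\ZZ/\ell\ZZ)$, and its matrices have entries in $\QQ(\zeta_\ell)$.
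\item The group $(\ZZ/\ell\ZZ)^\times$ acts on $\Irr(\cC)$, written $Y\mapsto Y^a$, such that
\[\sigma_a(s_{XY})=\pm s_{X,Y^a}\qquad\text{and}\qquad t_{Y^a}=t_Y^{a^2}.\]
Here $\sigma_a$ is the automorphism of $\QQ(\zeta_\ell)$ with $\sigma_a(\zeta_\ell)=\zeta_\ell^a$.
\end{enumerate}
\end{Thm}
\begin{proof}
See \cite{NS} and \cite[Theorem~II]{DLN}. The statements are collected in this normalization in \cite[Lemmas~2.4 and 2.7]{BLi}.
\end{proof}

We fix $\rho$ and $\ell$ for the rest of the paper. For a prime $p$ we write $\ell=\ell_p\ell_{p'}$, where $\ell_p$ is the $p$-part of $\ell$. Let $\omega\in K$ be the element with
\[\phi_Y(\omega)=t_Y\qquad(Y\in\Irr(\cC)).\]
It is a unit of order $\ell$, and \eqref{verlinde} yields
\begin{equation}\label{omega}
L_\omega=s^{-1}ts=\rho(\fu).
\end{equation}
In particular, the coefficients of $\omega^m=\rho(\fu^m)\one$ lie in $\QQ(\zeta_\ell)$. In general they are not algebraic integers.

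Now let $q$ be a prime, and let $|\cdot|_q$ be any extension of the $q$-adic absolute value to $\overline{\QQ}$. Its residue field $F$ is algebraically closed of characteristic $q$. If $x=\sum_Xc_XX\in K$ has algebraic coefficients, we put $\|x\|:=\max_X|c_X|_q$. The matrix $\gamma:=\fu^{1-q}\ft$ maps the column vector $(0,1)$ to $(1,q)$. We define a linear map
\[\Psi:K\to K,\qquad x\mapsto\rho(\gamma)L_x\rho(\gamma)^{-1}\one.\]
The following lemma expresses that $\Psi$ is a cabling operation. Its coefficients are the generalized Frobenius--Schur indicators of Ng--Schauenburg~\cite{NS}.

\begin{Lem}\label{cable}
Let $x\in K$ have algebraic coefficients. Then $\|\Psi(x)\|\le\|x\|$. If $\|x\|\le1$ and $\|x^q\|<1$, then $\|\Psi(x)\|<1$.
\end{Lem}
\begin{proof}
We use three standard properties of the Reshetikhin--Turaev theory of $\cC$ (see \cite[Chapter~IV]{Turaev} or \cite[Chapters~4 and 5]{BK}). Identify the first homology group of the boundary of a solid torus with $\ZZ^2$, such that $(1,0)$ is a meridian and $(0,1)$ is a longitude.
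\begin{enumerate}[(1)]
\item The state space of the boundary is $K$. The closure in the solid torus of an endomorphism $r$ of an object $U$ represents the vector $\sum_Z\Tr\bigl(r\mid\Hom(Z,U)\bigr)Z$.
\item Let $c\in\ZZ^2$ be primitive and $X\in\Irr(\cC)$. Inserting the curve $c$ in a collar of the boundary, colored by $X$ and framed by the surface, defines an operator $L^c_X$ on $K$. We have $L^{(0,1)}_X=L_X$.
\item The mapping class group acts projectively by $\rho$, where $t$ and $L_\omega$ represent the Dehn twists along the meridian and the longitude. We have $\rho(\delta)L^c_X\rho(\delta)^{-1}=L_X^{\delta c}$ for $\delta\in\SL_2(\ZZ)$.
\end{enumerate}
Hence, $\Psi(X)=L_X^{(1,q)}\one$ is represented by the curve which runs $q$ times along the longitude and once along the meridian. With the surface framing, this is the closure of $r^{\varepsilon}$, where
\[r:=c_{X,X^{\otimes(q-1)}}\circ(\theta_X\otimes\mathrm{id})\in\operatorname{End}(X^{\otimes q})\]
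and the sign $\varepsilon=\pm1$ depends only on the orientation conventions. The $q$-th power of $r$ is a full twist of $q$ parallel ribbons, that is, $r^q=\theta_{X^{\otimes q}}$. Therefore, all eigenvalues of $r^\varepsilon$ on $\Hom(Z,X^{\otimes q})$ are $q$-th roots of $\theta_Z^\varepsilon$. In particular, the coefficients of $\Psi(X)$ are algebraic integers. This proves the first claim.

All $q$-th roots of $\theta_Z^\varepsilon$ have the same image $\eta_Z$ in $F$, and $\eta_Z$ does not depend on $X$. Let $K_F$ be the Grothendieck ring with coefficients in $F$, and let $\eta$ be the linear map $Z\mapsto\eta_ZZ$ on $K_F$. We have shown that $\Psi(X)$ reduces to $\eta(X^q)$.

Now let $\|x\|\le1$ and $\|x^q\|<1$. Let $\sum_Xc_XX\in K_F$ be the reduction of $x$. Since $K_F$ is commutative of characteristic $q$, we get $\sum_Xc_X^qX^q=0$. The elements $X^q$ have coefficients in the prime field. Applying the inverse of the Frobenius automorphism of $F$ to all coefficients gives $\sum_Xc_XX^q=0$. Hence, $\Psi(x)$ reduces to $\eta\bigl(\sum_Xc_XX^q\bigr)=0$.
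\end{proof}

\begin{Prop}\label{local}
Let $q$ be a prime, and let $m$ be a multiple of $\ell_q$. Then the coefficients of $\omega^m$, and therefore the entries of $\rho(\fu^m)$, are integral at every prime above $q$.
\end{Prop}
\begin{proof}
Choose $k\in\ZZ$ with $kq\equiv1\pmod{\ell_{q'}}$. For every multiple $m$ of $\ell_q$ we have $mkq\equiv m\pmod\ell$. It follows that
\[\gamma\fu^m\gamma^{-1}=\begin{pmatrix}1-mq&m\\-mq^2&1+mq\end{pmatrix}\equiv\begin{pmatrix}1-mq^2k&mq^2k^2\\-mq^2&1+mq^2k\end{pmatrix}=\ft^k\fu^{mq^2}\ft^{-k}\pmod\ell.\]
By \eqref{omega} and Theorem~\ref{galois}(i), we obtain $\Psi(\omega^m)=t_\one^{-k}t^k\bigl(\omega^{mq^2}\bigr)$. Since $t$ is a diagonal matrix of roots of unity,
\begin{equation}\label{norms}
\|\Psi(\omega^m)\|=\|\omega^{mq^2}\|.
\end{equation}

The group $\Omega:=\langle\omega^{\ell_q}\rangle$ is finite of order prime to $q$. Let $c:=\max\{\|y\|:y\in\Omega\}$, and suppose that $c>1$. Every element of $\Omega$ is a $q^2$-th power in $\Omega$. So there exists $y\in\Omega$ with $\|y^{q^2}\|=c$. Choose $\beta\in\overline{\QQ}$ with $|\beta|_q=c^{-1}$, and put $x:=\beta y$. Then
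\[\|x\|\le1\qquad\text{and}\qquad\|x^q\|=c^{-q}\|y^q\|\le c^{1-q}<1.\]
Lemma~\ref{cable} implies $\|\Psi(x)\|<1$. On the other hand, $\|\Psi(x)\|=c^{-1}\|y^{q^2}\|=1$ by \eqref{norms}. This contradiction shows that $c\le1$. The claim follows, because the extension $|\cdot|_q$ was arbitrary and the structure constants of $K$ are integers.
\end{proof}

\section{Theorem~A and its consequences}

From now on we fix $X\in\Irr(\cC)$ and put
\[\alpha_Y:=|s_{XY}|^2,\qquad\Sigma:=\{Y\in\Irr(\cC):S_{XY}\ne0\}.\]
Since $S_{X\one}=d_X\ne0$, we have $\one\in\Sigma$. Moreover,
\begin{equation}\label{alpha}
\sum_{Y\in\Sigma}\alpha_Y=1,\qquad\sigma_a(\alpha_Y)=\alpha_{Y^a},\qquad n_X\alpha_Y\in\ZZ[\zeta_\ell].
\end{equation}
The first equation holds because $s$ is unitary. The second follows from Theorem~\ref{galois}(ii), since $\sigma_a$ commutes with complex conjugation. The last statement follows from \eqref{den}. In particular, $\Sigma$ is stable under $(\ZZ/\ell\ZZ)^\times$.

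\begin{Lem}\label{mass}
Let $p$ be a prime, and let $m$ be a multiple of $\ell_{p'}$. Let $\zeta=t_Z^m$ for some $Z\in\Sigma$, and put
\[M:=\sum_{\substack{Y\in\Sigma\\t_Y^m=\zeta}}\alpha_Y.\]
Suppose that $p^{-j}M$ is integral at every prime above $p$, where $j\ge0$. Then $j=0$ and $t_Y^m=\zeta$ for all $Y\in\Sigma$.
\end{Lem}
\begin{proof}
By \eqref{verlinde}, the $(X,X)$-entry of $L_x$ equals $\sum_Y\alpha_Y\phi_Y(x)$. All the numbers $t_Y^m$ are $\ell_p$-th roots of unity. Therefore,
\[M=\frac{1}{\ell_p}\sum_{i=1}^{\ell_p}\zeta^{-i}\sum_Y\alpha_Yt_Y^{mi}=\frac{1}{\ell_p}\sum_{i=1}^{\ell_p}\zeta^{-i}\rho(\fu^{mi})_{XX}.\]
For a prime $q\ne p$, the number $m$ is a multiple of $\ell_q$. By Proposition~\ref{local}, $M$ is integral at every prime above $q$. Together with the hypothesis, this shows that $p^{-j}M$ is an algebraic integer.

By \eqref{alpha}, every Galois conjugate of $M$ is a non-empty partial sum of $\sum_{Y\in\Sigma}\alpha_Y$, so it lies in the interval $(0,1]$. The norm of $p^{-j}M$ is a positive integer. This forces $j=0$ and $M=1$. Since $\alpha_Y>0$ for $Y\in\Sigma$, every $Y\in\Sigma$ occurs in the sum $M$.
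\end{proof}

We prove a little more than Theorem~A, as this will be needed for Theorem~C.

\begin{Thm}\label{main}
For every $Y\in\Sigma$ we have $\theta_Y^{4n_X}=1$ and $t_Y^{24n_X}=1$.
\end{Thm}
\begin{proof}
Let $p$ be a prime, and let $p^v$ be the $p$-part of $4n_X$. Choose $Z\in\Sigma$ such that the $p$-part $p^e$ of $o(t_Z)$ is as large as possible. If $e\le v$, then for all $Y\in\Sigma$ the $p$-parts of the orders of $t_Y$ and $\theta_Y=t_Y/t_\one$ divide $p^v$, and there is nothing more to prove at $p$. Thus, let $e>v$. Then $e\ge1$, and $e\ge3$ if $p=2$. Put
\[m:=p^{e-1}\ell_{p'},\qquad\zeta:=t_Z^m,\qquad\Sigma_\zeta:=\{Y\in\Sigma:t_Y^m=\zeta\},\qquad M:=\sum_{Y\in\Sigma_\zeta}\alpha_Y.\]
Note that $\zeta$ has order $p$, and that $p^e$ divides $o(t_Y)$ for all $Y\in\Sigma_\zeta$. We define
\[(p^*,r):=\begin{cases}(p,e)&\text{if }p>2,\\(4,e-1)&\text{if }p=2.\end{cases}\]
Then $p^*\mid p^r\mid\ell$. Let $\Gamma:=\{a\in(\ZZ/\ell\ZZ)^\times:a\equiv1\pmod{p^*}\}$ be the Galois group of $\QQ(\zeta_\ell)$ over $\QQ(\zeta_{p^*})$. By Theorem~\ref{galois}(ii), $\Gamma$ permutes $\Sigma_\zeta$.

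Let $Y\in\Sigma_\zeta$, and let $E$ be the fixed field of the stabilizer of $Y$ in $\Gamma$. If $a$ lies in this stabilizer, then $t_Y^{a^2}=t_Y$ and $a^2\equiv1\pmod{p^e}$. As $a\equiv1\pmod{p^*}$, it follows that $a\equiv1\pmod{p^r}$. Hence, $\QQ(\zeta_{p^r})\subseteq E$. By \eqref{alpha}, $n_X\alpha_Y$ is an algebraic integer of $E$, and its trace to $\QQ(\zeta_{p^*})$ is the sum of the numbers $n_X\alpha_{Y'}$ over the $\Gamma$-orbit of $Y$. Taking the trace in two steps, we see that this sum lies in
\[\Tr_{\QQ(\zeta_{p^r})/\QQ(\zeta_{p^*})}\bigl(\ZZ[\zeta_{p^r}]\bigr)=\frac{p^r}{p^*}\,\ZZ[\zeta_{p^*}].\]
The equality holds because the trace of a $p^r$-th root of unity $\xi$ is $(p^r/p^*)\xi$ if $\xi^{p^*}=1$, and $0$ otherwise. Summing over all orbits, we conclude that $n_XM$ is divisible by $p^r/p^*$.

If $p>2$, then $p^r/p^*=p^{e-1}$ and the $p$-part of $n_X$ is $p^v$. If $p=2$, then $p^r/p^*=2^{e-3}$ and the $2$-part of $n_X$ is $2^{v-2}$. In both cases $p^{-(e-1-v)}M$ is integral at every prime above $p$. Lemma~\ref{mass} yields $e=v+1$ and $\Sigma_\zeta=\Sigma$. Since $\one\in\Sigma$, we obtain
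\[\theta_Y^m=t_Y^m/t_\one^m=1\qquad(Y\in\Sigma).\]
The $p$-part of $m$ is $p^v$. This proves the first claim at $p$.

Since $\Sigma$ is stable under $(\ZZ/\ell\ZZ)^\times$, we also get $\zeta^{a^2}=t_{Z^a}^m=\zeta$ for every unit $a$. This is only possible for $p\le3$. In these cases $p^e=p^{v+1}$ divides $24n_X$, and the second claim follows.
\end{proof}

Theorem~A is the first half of Theorem~\ref{main}.

\begin{Ex}\label{sharp}\hfill
\begin{enumerate}[(i)]
\item The Ising category has dimension $4$ and an object with twist $\zeta_{16}$. Hence, $N_\one=16=4n_\one$. For odd $n$, the quadratic form $x\mapsto\zeta_n^{x^2}$ on $\ZZ/n\ZZ$ defines a pointed modular category in which $N_X=n=n_X$ for all $X$.

\item Let $h\ge4$ be even, and let $\cC$ be the category attached to $\mathfrak{sl}_2$ at level $h-2$. Its simple objects $X_1,\ldots,X_{h-1}$ satisfy
\[s_{jk}=\sqrt{2/h}\,\sin(\pi jk/h),\qquad\theta_k=\zeta_{4h}^{k^2-1}.\]
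For $X=X_{h/2}$ we have $4n_X=2h$. If $k$ is even, then the order of $\theta_k$ has the same $2$-part as $4h$, and Theorem~A forces $s_{h/2,k}=0$. These are precisely the zeros in this row.
\end{enumerate}
\end{Ex}

Lee deduces from \eqref{wilde} that certain numbers of homomorphisms from surface groups to $G$ are highly divisible \cite[Section~5]{Lee}. His argument carries over to the dimensions of the spaces of conformal blocks.

\begin{Cor}
Let $\cC$ be weakly integral, and let $Y_1,\ldots,Y_k\in\Irr(\cC)$. Let $N$ be the least common multiple of the orders of their twists. Then the dimension of the state space of a surface of genus $g\ge1$, with $k$ points labeled by $Y_1,\ldots,Y_k$, is divisible by $\bigl(N/\gcd(N,4)\bigr)^{g-1}$.
\end{Cor}
\begin{proof}
By the Verlinde formula, this dimension equals
\[\sum_{X\in\Irr(\cC)}f_X^{g-1}\phi_X(Y_1)\cdots\phi_X(Y_k).\]
If the summand of $X$ is non-zero, then $N$ divides $4f_X$ by Theorem~A. So every summand is an algebraic integer divisible by $\bigl(N/\gcd(N,4)\bigr)^{g-1}$.
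\end{proof}

Now let $\cA$ be a spherical fusion category with Drinfeld center $\cC$. For $V\in\cA$ and $X\in\Irr(\cC)$, the generalized Frobenius--Schur indicator $\nu^X_{m,1}(V)$ is the trace of a rotation on $\Hom_\cA(X,V^{\otimes m})$. For $X=\one$ this is the usual $m$-th indicator of $V$.

\begin{Cor}
The sequence $m\mapsto\nu^X_{m,1}(V)$ has period dividing $4n_X$ for every $V\in\cA$.
\end{Cor}
\begin{proof}
By \cite[Section~5]{NS}, we have
\[\nu^X_{m,1}(V)=\frac{1}{\dim(\cA)}\sum_{Y\in\Irr(\cC)}\theta_Y^m\,S_{XY}\dim\Hom_\cA(Y,V).\]
Only the objects $Y\in\Sigma$ contribute, and Theorem~A applies to them.
\end{proof}

\section{Theorems~B and C}

We keep the notation of the last section. Observe that $\phi_Y(X)\ne0$ if and only if $Y\in\Sigma$. Hence, for $m\in\ZZ$ and $\kappa\in\CC$,
\begin{equation}\label{eigen}
t_Y^m=\kappa\ \text{ for all }Y\in\Sigma\quad\Longrightarrow\quad\rho(\fu^m)X=\omega^mX=\kappa X.
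\end{equation}
For a prime $p$ we write
\[\SL_2(\ZZ/\ell\ZZ)=G_p\times G_{p'},\]
where $G_p=\SL_2(\ZZ/\ell_p\ZZ)$ and $G_{p'}=\SL_2(\ZZ/\ell_{p'}\ZZ)$. The components of an element $\delta$ are denoted by $\delta_p$ and $\delta_{p'}$. The element $\fu_p$ generates the same subgroup as $\fu^{\ell_{p'}}$, and $\fu_{p'}$ generates the same subgroup as $\fu^{\ell_p}$. The same holds for $\ft$.

\begin{proof}[Proof of Theorem~B]
Suppose first that $p$ does not divide $n_X$. By \eqref{alpha}, every $\alpha_Y$ is integral at the primes above $p$. So Lemma~\ref{mass} applies with $m=\ell_{p'}$, $Z=\one$ and $j=0$. It gives $\theta_Y^{\ell_{p'}}=1$ for all $Y\in\Sigma$. Thus, $p$ does not divide $N_X$.

Conversely, suppose that $p$ does not divide $N_X$. Then $t_Y^{\ell_{p'}}=t_\one^{\ell_{p'}}$ for all $Y\in\Sigma$. By \eqref{eigen}, $X$ is an eigenvector of $\rho(\fu_p)$. It is also an eigenvector of the diagonal matrix $\rho(\ft_p)$. Since $\ft_p$ and $\fu_p$ generate $G_p$, we obtain $\rho(\fs_p)X=\kappa X$ for some root of unity $\kappa$.

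By Proposition~\ref{local}, the entries of $\rho(\fu_{p'})$ are integral at the primes above $p$. The same is clear for $\rho(\ft_{p'})$. As these two elements generate the finite group $G_{p'}$, it also holds for $\rho(\fs_{p'})$. Therefore, the coefficients of
\[sX=\rho(\fs_{p'})\rho(\fs_p)X=\kappa\,\rho(\fs_{p'})X\]
are integral at the primes above $p$. The coefficient of $\one$ is $s_{\one X}$, and $s_{\one X}^2=1/f_X$. By the minimality of $n_X$, it follows that $p$ does not divide $n_X$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $m:=24n_X$, and let $H\le\SL_2(\ZZ/\ell\ZZ)$ be the stabilizer of the vector $X$. By Theorem~\ref{main} and \eqref{eigen}, we have $\fu^m\in H$. Since $X$ is an eigenvector of $t$, the group $H$ is normalized by $\ft$. We show that $H$ contains all matrices congruent to $1$ modulo $\gcd(2m,\ell)$. This can be done separately in each factor $G_p$.

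Let $p^b$ be the $p$-part of $m$. If $b=0$, then $H$ contains $\fu_p$ and $\ft\fu_p\ft^{-1}=\fu_p^{-1}\ft_p\fu_p$. Consequently, $G_p\le H$.

Now let $b\ge1$. For $j\ge b$ and $k\in\ZZ$, the group $H\cap G_p$ contains
\[\ft^k\fu_p^{p^j}\ft^{-k}=1+p^jA_k,\qquad\text{where }A_k:=\begin{pmatrix}-k&k^2\\-1&k\end{pmatrix}.\]
Since
\[A_0=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad A_{-1}-A_1=\begin{pmatrix}2&0\\0&-2\end{pmatrix},\qquad A_1+A_{-1}-2A_0=\begin{pmatrix}0&2\\0&0\end{pmatrix},\]
the $\ZZ$-span of the $A_k$ contains $2\mathfrak{sl}_2(\ZZ)$. Multiplying the above elements, we find for every $A\in\mathfrak{sl}_2(\ZZ)$ an element of $H\cap G_p$ which is congruent to $1+2p^jA$ modulo $p^{2j}$. Let $\Gamma_j$ be the subgroup of $G_p$ consisting of the matrices congruent to $1$ modulo $p^j$.

If $p>2$, it follows that $(H\cap\Gamma_j)\Gamma_{j+1}=\Gamma_j$ for all $j\ge b$. As $\Gamma_j=1$ for large $j$, descending induction gives $\Gamma_b\le H$. If $p=2$, then $b\ge3$ and $2j\ge j+2$. Here we get $(H\cap\Gamma_{j+1})\Gamma_{j+2}=\Gamma_{j+1}$ for all $j\ge b$, and therefore $\Gamma_{b+1}\le H$.

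Altogether, the principal congruence subgroup of level $2m=48n_X$ fixes $X$. Being normal in $\SL_2(\ZZ)$, it fixes $\rho(\gamma)X$ for every $\gamma\in\SL_2(\ZZ)$. In particular, $t^{2m}$ fixes $\rho(\gamma)X$. So $t_Y^{2m}=1$ whenever $\rho(\gamma)_{YX}\ne0$. Since $t_\one^{2m}=1$ by Theorem~\ref{main}, we conclude that $\theta_Y^{2m}=1$.
\end{proof}

Finally, let $\cC$ be the category of modules over the Drinfeld double of a finite group $G$. Every $\chi\in\Irr(G)$ is a simple object $X$ with $f_X=(|G|/\chi(1))^2$. For $g\in G$ there is a simple object $Y$ supported on the class of $g$ with $o(\theta_Y)=o(g)$, and $S_{XY}\ne0$ if and only if $\chi(g)\ne0$. Lee's theorem therefore replaces $f_X$ by its square root in these rows. This cannot be done for Drinfeld centers in general: for odd $n$, the center of the category of $\ZZ/n\ZZ$-graded vector spaces, twisted by a generator of $H^3(\ZZ/n\ZZ,\CC^\times)$, satisfies $N_X=n^2=f_X$ for all $X$.

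For the double of a semisimple Hopf algebra $H$, the square root bound in the row $X=\one$ is Kashina's conjecture (see \cite{EG}). It has recently been verified for group-theoretical Hopf algebras in \cite{NLi}. Theorem~A only shows that the exponent of $H$ divides $4\dim(H)^2$, and I do not see how to obtain the square root by the present method.

\end{document}
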